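# Lifshitz tails on the Bethe lattice for arbitrary bounded disorder: a recursive approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the edge of the spectrum of a disordered hopping model on the Bethe lattice, the integrated density of states vanishes doubly exponentially. We determine its logarithm up to constant factors for arbitrary bounded diagonal and off-diagonal disorder, with no regularity assumption on the distributions. The answer is the cost of the cheapest radial fluctuation. We deduce a necessary and sufficient condition for the form conjectured by Bapst and Semerjian, and describe what replaces it for thinner distributions: the constant $\pi$ becomes a zero of a Bessel function, and then an Airy correction appears. For large degree $k+1$ we obtain the exact rate of decay across the tail. It is of order $k^m$, where the integer $m$ increases through infinitely many thresholds in energy.

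## I. INTRODUCTION

The states of the Anderson model [1] that lie near the edge of its spectrum are produced by rare regions in which the disorder is almost extremal. Lifshitz [2] estimated their density by balancing the probability of such a region against the kinetic energy of a particle confined to it. On $\mathbb Z^d$ the outcome is known to depend on the disorder distribution. If nearly extremal values are unlikely enough, the collective mechanism gives way to a classical one governed by single sites [3,4].

On the Bethe lattice [5] volumes grow exponentially, and heuristic arguments [6,7] predict a doubly exponential tail. Write $\bar N(E)$ for the fraction of states above $E$, and $E_+$ for the upper edge of the spectrum. The predicted exponent is

$$\lim_{\delta\to0}\frac{\ln\ln|\ln \bar N(E_+-\delta)|}{\ln\delta}=-\frac12 .\tag{1}$$

This was proved by Reinhold for subcritical percolation, see [8]. Bapst and Semerjian [9] studied diagonal and off-diagonal disorder through the moments of the density of states. For all $\epsilon,x>0$ and small $\delta$ they obtained

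$$k^{\pi k^{1/4}\delta^{-1/(2+x)}}\le-\ln\bar N(E_+-\delta)\le k^{\pi k^{1/4}\sqrt{(1+\epsilon)/\delta}},\tag{2}$$

where the left inequality rests on a non-rigorous computation. They conjectured that the right one is sharp. Hoecker-Escuti and Schumacher [10] later proved (1) for diagonal disorder, under a condition on the single-site law. For Poissonian obstacles in hyperbolic space there is earlier work by Sznitman [11].

Two regimes are set aside in [9]. The first is that of thin distributions, which violate its hypotheses (D2) and (OD2), and to which its authors consider their method ill-suited. The second is the tail that lies beyond the semicircle at large degree. We treat both. Our main theorem holds for all bounded distributions and for both kinds of disorder at once. Under the hypotheses of [9] it replaces (2) by bounds that differ by a constant factor.

We work with the recursion of [5] at a real energy, and cut it off when the ratio of neighboring amplitudes becomes too large. The probability of reaching the cutoff bounds $\bar N(E)$, and we control it through exponential moments. Several ingredients are borrowed. The trace inequality of Appendix A is standard for unimodular graphs [12], and counting eigenvalues of a tree with such a recursion is a form of Sturm's theorem [13]. A large deviation analysis of the recursion was proposed, heuristically and at weak disorder, by Miller and Derrida [14].

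Sec. II states the results. Sec. III relates the density of states to the recursion. Secs. IV and V give the proofs at fixed and at large degree, each with a lower and then an upper bound on $\bar N$. We conclude in Sec. VI, and two Appendices contain the more technical points.

## II. DEFINITIONS AND RESULTS

### A. The model

Consider the infinite tree of degree $k+1\ge3$, with a marked vertex $0$. Let $B_n(x)$ be the ball of radius $n$ around $x$, and $B_n=B_n(0)$. The Hamiltonian is

$$(H\varphi)(x)=V_x\varphi(x)+\sum_{y\sim x}J_{xy}\varphi(y).$$

The $V_x$ and $J_{xy}=J_{yx}$ are independent, and distributed as $V$ and $J$ respectively. Our only assumption is:

**(A)** $V$ and $J$ are bounded, $\operatorname{ess\,sup}V=W$, $\operatorname{ess\,sup}|J|=1$, and $\mathbb P(V=W,|J|=1)<1$.

On a tree the signs of the couplings can be gauged away, so we take $J\ge0$. The density of states $\rho$ is the average of the spectral measure at $0$, and $\bar N(E)=1-N(E)=\rho((E,\infty))$. We put $E_+=W+2\sqrt k$ and $\delta=E_+-E$. The lower edge is covered by changing $H$ into $-H$.

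The notation $f\asymp g$ means that $f/g$ stays between two positive constants as $\delta\to0$. At fixed degree, constants may depend on $k$ and on the two laws, but not on $E$.

### B. The tail at fixed degree

Define

$$s_V(v)=-\ln\mathbb P(V\ge v),\qquad s_J(t)=-\ln\mathbb P(J\ge t),\qquad c(v,t)=1+s_V(v)+s_J(t).$$

A *profile* of depth $h$ is a sequence $p=(v_r,t_r)_{0\le r\le h}$ with $v_r\le W$ and $t_r\in[0,1]$. It describes a $k$-ary tree whose vertices of generation $r$ have potential $v_r$ and are coupled to their parents by $t_r$.

Let $\lambda(p)$ be the largest eigenvalue of this tree. It is also the largest eigenvalue of the Jacobi matrix with diagonal $v_0,\dots,v_h$ and off-diagonal $\sqrt k\,t_1,\dots,\sqrt k\,t_h$. We set

$$\mathcal C(p)=\sum_{r=0}^hk^rc(v_r,t_r),\qquad R(E)=\inf\{\mathcal C(p):\lambda(p)>E\}.$$

The cost $R(E)$ is finite for $E<E_+$. It diverges as $\delta\to0$, because $\lambda(p)\le W+2\sqrt k\cos\frac{\pi}{h+2}$.

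**Theorem 1.** *Under assumption (A),*

$$-\ln\bar N(E)\asymp R(E)\qquad\text{as }E\uparrow E_+ .$$

The remaining problem is deterministic and one-dimensional. To describe its solution let

$$\omega_V(\epsilon)=\ln\big(1+s_V(W-\epsilon)\big),\qquad \omega_J(\epsilon)=\ln\big(1+s_J(1-\epsilon)\big).$$

We write $\zeta_\nu$ for the first positive zero of the Bessel function of order $\nu$, so that $\zeta_{1/2}=\pi$. We write $-\zeta_{\rm Ai}=-2.338\ldots$ for the first zero of the Airy function.

**Corollary 2.** *Assume (A).*

*(a) Collective regime. One has*

$$-\ln\bar N(E_+-\delta)\asymp k^{\pi k^{1/4}/\sqrt\delta}\quad\text{if and only if}\quad\int_0^1(\omega_V+\omega_J)^3\,d\epsilon<\infty .\tag{3}$$

*(b) Critical regime. Suppose that $\sqrt\epsilon\,\omega_V\to\beta_V$ and $\sqrt\epsilon\,\omega_J\to\beta_J$ as $\epsilon\to0$, with both limits finite. Then*

$$\lim_{\delta\to0}\sqrt\delta\,\ln|\ln\bar N(E_+-\delta)|=\zeta_\nu k^{1/4}\ln k,\qquad\nu^2=\frac14+\frac{\beta_V^2+2\sqrt k\,\beta_J^2}{\sqrt k\,(\ln k)^2}.\tag{4}$$

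*Conversely, if the limit in (4) exists and equals $\pi k^{1/4}\ln k$, then $\sqrt\epsilon\,(\omega_V+\omega_J)\to0$.*

*(c) Classical regime. Let $\alpha>1/2$ and $\beta>0$. Suppose either that $J=1$ and $\omega_V=\beta\epsilon^{-\alpha}+O(1)$, or that $V=W$ and $\omega_J=\beta(2\sqrt k\,\epsilon)^{-\alpha}+O(1)$. Then*

$$\ln|\ln\bar N(E_+-\delta)|=\beta\delta^{-\alpha}+(\zeta_{\rm Ai}+o(1))\big(\alpha\beta\sqrt k\,(\ln k)^2\big)^{1/3}\delta^{-(\alpha+1)/3}.\tag{5}$$

The first term of (5) corresponds to a single site or bond. The second diverges, so a collective contribution survives however large $\alpha$ is.

In case (b), and for $V\ge0$, the moments $u_n=\int E^nd\rho$ satisfy

$$\frac1n\ln u_n=\ln E_+-\frac{\sqrt k\,(\zeta_\nu\ln k)^2+o(1)}{E_+(\ln n)^2},\tag{6}$$

with $n$ even if $V=0$. The hypotheses (D2) and (OD2) of [9] give $\omega_V+\omega_J=O(\epsilon^{-1/4})$. They therefore imply (3), as well as (6) with $\zeta_\nu=\pi$, which is the expansion conjectured in [9].

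### C. The tail at large degree

We now fix the laws of $V$ and $J$, use the couplings $J_{xy}/\sqrt k$, and write $\bar N_k$ for the resulting tail. The spectrum ends at $W+2$ for every $k$. As $k\to\infty$ the density of states approaches a deformed semicircle law [15], which ends earlier, at

$$E_*=\inf_{w>W}\Big\{w+\mathbb E\Big[\frac{J^2}{w-V}\Big]\Big\}<W+2 .$$

Only this formula for $E_*$ will be used.

Fix $E\in(E_*,W+2)$ and put $\Delta=E-W$. The function $\psi(z)=\mathbb E[J^2/(E-V-z)]$ is convex on $[0,\Delta)$, is positive at $0$, and falls below $z$ somewhere. Let $z_0$ be its smallest fixed point, so that $\psi(z)<z$ just to the right of $z_0$. Define

$$z_{i+1}=\frac1{\Delta-z_i}\quad\text{as long as }z_i<\Delta,\qquad m=m(E)=\min\{i:z_i\ge\Delta\}.$$

Since $\Delta<2$ and $z_{i+1}\ge4z_i/\Delta^2$, we have $1\le m<\infty$.

Each $z_i$ decreases with $E$, so $m(E)$ is nondecreasing. It diverges as $E\uparrow W+2$, because there $z_0<1$ and the limiting iteration fixes $1$. We call $E$ a *threshold* if $z_m=\Delta$. There is at most one threshold for each value of $m$.

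Let $\xi=J^2/(E-V-z_0)$, a variable with mean $z_0$ and essential supremum $z_1$. For $1\le i<m$ set

$$I_1(z)=\sup_{\tau\ge0}\big[\tau z-\ln\mathbb E e^{\tau\xi}\big],\qquad I_{i+1}(z)=\sup_{\tau\ge0}\Big[\tau z-\sup_{y\ge0}\big(\tau y-g_i(y)\big)\Big],$$

where $g_i(y)=I_i(\Delta-1/y)$ and $g_i(0)=0$. Thus $I_{i+1}$ is the closed convex envelope of $g_i$.

By induction, $I_i$ is nondecreasing, vanishes up to $z_{i-1}$, is positive beyond it, is finite and continuous below $z_i$, and is infinite above $z_i$. For the positivity, note that $g_i(y)\ge g_i(y')(y-y')_+/z_{i+1}$ for every $y'\in(z_i,z_{i+1})$.

**Theorem 3.** *Assume (A). If $E\in(E_*,W+2)$ is not a threshold, then*

$$\lim_{k\to\infty}\frac{-\ln\bar N_k(E)}{k^{m(E)}}=I_{m(E)}(E-W)\in(0,\infty).$$

For example, take $V=0$ and $J$ uniform on $[-1,1]$, the case plotted in [9] with energies multiplied by $\sqrt2$. Then $m=1$ for $4/3<E^2<3/2$, and $m=2$ for $3/2<E^2<1+\sqrt{3/2}$. When $m=1$ a single vertex of large weighted degree creates the state, as for the outliers of sparse Erdős–Rényi graphs [16]. At higher energies the bound on $J$ makes this impossible, and $m$ generations must cooperate.

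## III. COUNTING STATES WITH A TRUNCATED RECURSION

### A. Recursion relation

In this section the couplings may have any bounded nonnegative law. Fix $E$ and a cutoff $M>0$, and let

$$f(t,z)=\frac{t^2}{\max(E-z,\,t/M)},\qquad f(0,z)=0 .$$

This function is continuous, nondecreasing in both arguments, and at most $Mt$. On the oriented edges we define messages by $X^{(0)}=0$ and

$$Z^{(n)}_{x\to y}=V_x+\sum_{w\sim x,\,w\ne y}X^{(n)}_{w\to x},\qquad X^{(n+1)}_{x\to y}=f\big(J_{xy},Z^{(n)}_{x\to y}\big).\tag{7}$$

They increase with $n$ to limits $X,Z$ that solve the same equations. We omit the edge when only the law matters.

The ratio $q=f(t,z)/t$, taken to be $0$ if $t=0$, lies in $[0,M]$ and satisfies $(E-z)q\le t$. Hence

$$f(t,z)\le2tq+(z-E)q^2 .\tag{8}$$

Start from amplitude $1$ at $y$, and multiply by these ratios along the $n$ generations of the branch that begins at $x$. Iterating (8) shows that the resulting function $\varphi$, supported on those generations, satisfies

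$$2J_{xy}\varphi(x)+\langle\varphi,(H-E)\varphi\rangle\ge X^{(n)}_{x\to y}.\tag{9}$$

### B. Two bounds on the integrated density of states

We write $H_G$ for the restriction of $H$ to a set $G$ of vertices.

**Lemma 4.** *For all $n\ge0$ and $M>0$,*

$$\frac{\mathbb P\big(\lambda_{\max}(H_{B_n})>E\big)}{(k+2)^{2n+1}}\le\bar N(E)\le(k+1)\,\mathbb P\big(Z_{x\to y}+J_{xy}/M\ge E\big).$$

*Proof.* Put $\operatorname{tr}P=\mathbb E\langle0|P|0\rangle$. Let $P,Q$ be orthogonal projections that depend equivariantly on i.i.d. data. Appendix A shows that

$$\operatorname{Ran}P\cap\operatorname{Ran}Q=\{0\}\ \text{a.s.}\quad\Longrightarrow\quad\operatorname{tr}P+\operatorname{tr}Q\le1 .\tag{10}$$

*Left inequality.* Give the vertices independent uniform labels, and select $x$ when its label is the largest in $B_{2n+1}(x)$. Let $Q_x$ be the spectral projection of $H_{B_n(x)}$ on $(E,\infty)$ if $x$ is selected, and $0$ otherwise.

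Selected balls are disjoint and non-adjacent. So $Q=\sum_xQ_x$ is a projection, and the quadratic form of $H-E$ is strictly positive on its range. Applying (10) with $P=1_{(-\infty,E]}(H)$, and exchanging $0$ and $x$ by an automorphism, we get

$$\bar N(E)\ge\sum_x\mathbb E\langle0|Q_x|0\rangle=\mathbb E\operatorname{rank}Q_0\ge\frac{\mathbb P(\lambda_{\max}(H_{B_n})>E)}{|B_{2n+1}|}.$$

Finally $|B_r|\le(k+2)^r$.

*Right inequality.* Let $D$ be the set of vertices $x$ that have a neighbor $y$ with $Z_{x\to y}+J_{xy}/M\ge E$. We claim that $H_{D^c}\le E$. Given this, (10) applied to $1_{(E,\infty)}(H)$ and $1_{D^c}$ yields $\bar N(E)\le\mathbb P(0\in D)$, which suffices.

If the claim fails, there is a finite set $G\subset D^c$, connected through nonzero couplings, such that $H_G$ has a positive eigenvector $\varphi$ with eigenvalue $\lambda>E$. Extend $\varphi$ by zero. Orient $G$ towards an adjacent vertex outside $G$, and call $x'$ the parent of $x$.

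The top vertex of $G$ satisfies $\varphi(x)>M\varphi(x')$. Let $w$ be a deepest vertex with this property. Every strict descendant $x\in G$ of $w$ then has $q_x=\varphi(x)/\varphi(x')\le M$, and its eigenvalue equation reads

$$J_{xx'}/q_x=\lambda-V_x-\sum_{u\in G:\,u'=x}J_{ux}q_u .$$

Suppose that $J_{ux}q_u\le X_{u\to x}$ for the children of $x$. Then $J_{xx'}/q_x\ge\max(E-Z_{x\to x'},J_{xx'}/M)$, which means $J_{xx'}q_x\le X_{x\to x'}$. By induction from the leaves this holds for all strict descendants of $w$.

The eigenvalue equation at $w$ now gives $\lambda\le Z_{w\to w'}+J_{ww'}/M$. Hence $w\in D$, a contradiction. ∎

## IV. PROOFS AT FIXED DEGREE

### A. Lower bound

Let $p$ have depth $h$ and $\lambda(p)>E$. Require $V_x\ge v_r$ on the sphere of radius $r$, and $J\ge t_r$ on the edges that enter this sphere from inside, for every $r\le h$. These spheres have at most $2k^r$ vertices, so the event has probability at least $e^{-2\mathcal C(p)}$. On it $\lambda_{\max}(H_{B_h})\ge\lambda(p)$.

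Since $h+1\le\mathcal C(p)$, Lemma 4 gives

$$-\ln\bar N(E)\le\big(2+2\ln(k+2)\big)R(E).$$

### B. Upper bound

Take $M=1$ and $\delta\le1$. In the recursion (7) replace $V$ by $\max(V,W-1)$ and $J$ by $\max(J,9/10)$. This can only increase the upper bound of Lemma 4. Until the end of this subsection $V$ and $J$ denote the modified variables, while $s_V$, $s_J$, $\mathcal C$, $R$ and $\bar N$ refer to the original laws.

If $Z+J\ge E$ then $X=J\ge9/10$. Therefore

$$\bar N(E)\le(k+1)\,\mathbb P(X\ge9/10).\tag{11}$$

We shall bound $\Lambda_n(\theta)=\ln\mathbb Ee^{\theta X^{(n)}}$ uniformly in $n$. We write $y_c=k^{-1/2}<4/5$ for the fixed point of the pure recursion at $\delta=0$. Below, $v$ ranges over $[W-1,W]$ and $t$ over $[9/10,1]$, also inside profiles.

#### 1. A recursive inequality

The ratio in (8) now lies in $[q_0,1]$, with $q_0=\frac9{10}(2\sqrt k+1)^{-1}$. The right side of (8) is Lipschitz in $q$, with a constant that depends only on $k$. For $\theta\ge2$ we may thus round $q$ to a grid of at most $\theta+1$ points, with an error $O(1/\theta)$. Summing over the grid and using independence gives

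$$e^{\Lambda_{n+1}(\theta)}\le C\theta\max_{q\in[q_0,1]}\mathbb E\big[e^{2\theta qJ}\big]\,\mathbb E\big[e^{\theta q^2(V-E)}\big]\,e^{k\Lambda_n(\theta q^2)} .$$

Before the modification one has $\mathbb P(s_V(V)>u)\le e^{-u}$ for all $u\ge0$. So $\mathbb Ee^{s_V(V)/2}$ is finite, and it remains finite afterwards. It follows that

$$\mathbb Ee^{\theta' V}\le C\sup_ve^{\theta' v-s_V(v)/2}\qquad\text{for all }\theta'\ge0,$$

and likewise for $J$. Hence there is a constant $K>0$ such that, for $\theta\ge2$,

$$\Lambda_{n+1}(\theta)\le K\ln\theta+\sup_{q\in[q_0,1],\,v,\,t}\Big\{\theta\big[2tq+(v-E)q^2\big]-\tfrac12c(v,t)+k\Lambda_n(\theta q^2)\Big\}.\tag{12}$$

All $k$ children enter (12) with the same parameter $\theta q^2$. This is why only radial profiles are needed.

#### 2. Its deterministic counterpart

Write $(v,t)p$ for the profile obtained by adding a generation on top of $p$. Its cost is $c(v,t)+k\,\mathcal C(p)$. Define its message by

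$$X((v,t)p)=f\big(t,v+kX(p)\big),$$

the empty profile having zero message and zero cost.

We first show that for every $y>y_c$ there is a constant $c_y>0$ such that

$$X(p)\ge y\quad\Longrightarrow\quad\mathcal C(p)\ge c_yR(E).\tag{13}$$

Add $\ell$ generations $(W-\epsilon,1-\epsilon)$ on top of $p$. Take the amplitude $k^{-r/2}(r+1)/\ell$ on the new generations $r=0,\dots,\ell-1$, and continue it below as in (9). On this vector the quadratic form of $H-E$ is at least

$$ky-\sqrt k-\sqrt k/\ell-(1+2\sqrt k)\epsilon\ell .$$

This is positive for some $\ell$ and $\epsilon>0$ that depend only on $y$ and $k$. The new profile then has $\lambda>E$. Its cost is at most $k^\ell[c(W-\epsilon,1-\epsilon)+\mathcal C(p)]$, and $\mathcal C(p)\ge1$. This proves (13).

For a constant $\kappa\in(0,1/2]$ to be chosen later, put

$$\Phi(\theta)=\sup_p\big[\theta X(p)-\kappa\,\mathcal C(p)\big]\ge0,\qquad\theta_1=\frac{\kappa\,c_{4/5}R(E)}{k+2}.$$

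Since $X(p)\le1$, (13) gives

$$\Phi(\theta_1)\le\tfrac45\theta_1,\qquad\text{and}\qquad\limsup_{\delta\to0}\Phi(\theta)\le\theta y_c\ \text{ for each fixed }\theta .\tag{14}$$

Moreover, for $\theta\le\theta_1$ and $q\in[0,1]$,

$$\theta\big[2tq+(v-E)q^2\big]-\kappa c(v,t)+k\Phi(\theta q^2)\le\Phi(\theta).\tag{15}$$

To prove this, replace $\Phi(\theta q^2)$ by the contribution of one profile $p$. Put $z=v+kX(p)$ and $p'=(v,t)p$. The left side becomes $\theta[2tq+(z-E)q^2]-\kappa\,\mathcal C(p')$, and there are two cases.

- If $E-z\ge t$, the bracket is at most $t^2/(E-z)=X(p')$, so the expression is at most $\Phi(\theta)$.
- Otherwise $X(p')=t>4/5$, and (13) gives $\kappa\,\mathcal C(p')\ge(k+2)\theta_1$. The bracket is at most $k+2$, so the expression is nonpositive.

#### 3. Small values of $\theta$

The error $K\ln\theta$ in (12) has to be paid for by a gain at small $\theta$. Let

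$$\theta_0=(3k)^\ell,\qquad\gamma=\frac{6K\ln\theta_0}{q_0^2\theta_0}.$$

We claim that for each large enough $\ell$ there is $\eta>0$ such that, for $\delta\le\eta$ and all $n$,

$$\mathbb P\big(X^{(n)}>y_c+\eta\big)\le\eta\quad\Longrightarrow\quad\Lambda_{n+1}(\theta_0)\le\theta_0(y_c-\gamma).\tag{16}$$

The message $X^{(n+\ell)}$ is a continuous nondecreasing function of $\delta$, of the disorder in $\ell$ generations, and of $k^\ell$ incoming messages $X^{(n)}$. Let $y_c-d_\ell$ be its value when $\delta=0$ and all incoming messages equal $y_c$. Then $d_0=0$ and

$$d_\ell=y_c-\frac{J^2}{\sqrt k+u}\ge\frac{1-J+u}{3k},\qquad u=W-V+\sum_{i=1}^kd_{\ell-1,i}\in[0,1+\sqrt k],$$

where the $d_{\ell-1,i}$ are independent copies of $d_{\ell-1}$.

Thus $\theta_0d_\ell$ dominates a sum of $k^{\ell-1}$ independent copies of $1-J+W-V$. By (A) this nonnegative variable is not identically zero, so $\mathbb Ee^{-\theta_0d_\ell}\le e^{-c'k^{\ell-1}}$ with $c'>0$. On the other hand $\gamma\theta_0$ is linear in $\ell$. We can therefore fix $\ell$ so that

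$$\mathbb Ee^{-\theta_0d_\ell}\le e^{-\gamma\theta_0-1},\qquad\theta_0\ge q_0^{-8},\qquad\gamma\le y_c .$$

Now take $\eta$ small. By uniform continuity, $X^{(n+\ell)}\le y_c-d_\ell+1/(2\theta_0)$ whenever $\delta\le\eta$ and all incoming messages are at most $y_c+\eta$. In all cases $X^{(n+\ell)}\le1$. The hypothesis of (16) then gives

$$\mathbb Ee^{\theta_0X^{(n+\ell)}}\le e^{\theta_0(y_c-\gamma)-1/2}+k^\ell\eta\,e^{\theta_0}\le e^{\theta_0(y_c-\gamma)},$$

after decreasing $\eta$ if necessary. Since $X^{(n+1)}\le X^{(n+\ell)}$, this proves (16).

#### 4. The induction

At $\delta=0$, a profile made of $h$ generations $(W,1)$ has message $y_ch/(h+1)$. Taking $h$ large and perturbing the entries slightly, we get a profile $p_0$ of finite cost with $X(p_0)\ge y_c-\gamma/3$ for all $\delta$. We now choose $\kappa$ so that $\kappa\,\mathcal C(p_0)\le2K\ln\theta_0$.

For $\theta\ge q_0^2\theta_0$ one has $\theta\gamma/3\ge2K\max(\ln\theta_0,\ln\theta)$. Using $p_0$ in the definition of $\Phi$ gives

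$$\Phi(\theta)-2K\ln\theta\ge\theta(y_c-\gamma)\ge0\qquad(\theta\ge q_0^2\theta_0).\tag{17}$$

Fix $\theta_2\ge\theta_0$ with $e^{-\theta_2\eta/2}\le\eta$. By (14) and the divergence of $R$, every small enough $\delta$ satisfies $\delta\le\eta$, $\theta_1\ge\theta_2$ and $\Phi(\theta_2)\le\theta_2(y_c+\eta/2)$. For such $\delta$ we prove by induction on $n$ that

$$\Lambda_n(\theta)\le\Phi(\theta)-2K\ln\theta\qquad\text{for }q_0^2\theta_0\le\theta\le\theta_1 .\tag{18}$$

For $n=0$ this follows from (17). Assume it holds for $n$.

Markov's inequality at $\theta_2$ verifies the hypothesis of (16). By Jensen's inequality, $\Lambda_{n+1}(\theta)\le\theta(y_c-\gamma)$ for all $\theta\le\theta_0$. Together with (17), this gives (18) for $n+1$ in the range $\theta\le\theta_0$.

For $\theta_0\le\theta\le\theta_1$, insert (18) in (12), and use (15) and $\kappa\le1/2$. Since $\ln(q_0^2\theta)\ge\frac34\ln\theta$ and $k\ge2$, we get

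$$\Lambda_{n+1}(\theta)\le\Phi(\theta)+K\ln\theta-2kK\ln(q_0^2\theta)\le\Phi(\theta)-2K\ln\theta .$$

This closes the induction.

Let $n\to\infty$ at $\theta=\theta_1$. From (11) and (14) we obtain

$$\bar N(E)\le(k+1)e^{-\theta_1/10}.$$

As $\theta_1$ is a constant multiple of $R(E)$, Theorem 1 is proved. ∎

### C. Evaluation of the radial cost

For $s\ge1$, let $a(s)$ be the smallest $\epsilon\ge0$ with $s_V(W-\epsilon)\le s$, and $b(s)$ the smallest $\epsilon\ge0$ with $s_J(1-\epsilon)\le s$. Put

$$a_i=a(k^i),\qquad b_i=b(k^i),\qquad U_i=a_i+2\sqrt k\,b_i .$$

These sequences are nonincreasing and tend to $0$.

Let $p_L$ be the profile of depth $L$ with $v_{L-i}=W-a_i$ and $t_{L-i}=1-b_i$. Its cost is at most $3(L+1)k^L$. Any profile of cost at most $k^L$ has depth at most $L$ and entries no larger than those of $p_L$, hence an eigenvalue no larger than $\lambda(p_L)$.

The gap $\mu(L)=E_+-\lambda(p_L)$ is nonincreasing in $L$. With $L(\delta)=\min\{L:\mu(L)<\delta\}$ we conclude that

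$$k^{L(\delta)-1}\le R(E)\le3(L(\delta)+1)\,k^{L(\delta)} .\tag{19}$$

Thus $\ln|\ln\bar N|=L(\delta)\ln k+O(\ln L(\delta))$. Appendix B estimates $\mu(L)$ and deduces Corollary 2.

To obtain (6), use the inequalities of [9, Appendix B]:

$$(E_+-\delta)^n\,\bar N(E_+-\delta)\le\int_0^\infty E^nd\rho\le(E_+-\delta)^n+E_+^n\,\bar N(E_+-\delta).$$

Take $\delta=(1\pm\epsilon)\sqrt k\,(\zeta_\nu\ln k/\ln n)^2$, with the plus sign on the left and the minus sign on the right. By (4), $-\ln\bar N=n^{(1\pm\epsilon)^{-1/2}+o(1)}$. This is negligible against $n\delta$ in the first case and much larger than $n\delta$ in the second. Letting $\epsilon\to0$ gives the expansion (6) for the integral over positive energies.

If $V\ge0$ and $W>0$, negative energies contribute at most $(2\sqrt k)^n$ in modulus. If $V=0$, the measure $\rho$ is symmetric. So (6) follows in both cases.

## V. PROOFS AT LARGE DEGREE

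Fix $M>z_m$. We apply Sec. III to the couplings $J/\sqrt k$, with the cutoff $M/\sqrt k$. In terms of $Y=kX$ and $S=Z-V$, the recursion becomes

$$S^{(n)}=\frac1k\sum_{l=1}^kY_l^{(n)},\qquad Y^{(n+1)}=\frac{J^2}{\max(E-V-S^{(n)},\,J/M)}\in[0,M].$$

All limits below are taken as $k\to\infty$.

### A. Lower bound

We show by induction on $i\le m$ that, for every $z<z_i$ and $\epsilon>0$, there is an $n$ with

$$\liminf k^{-i}\ln\mathbb P\big(S^{(n)}>z\big)\ge-I_i(z)-\epsilon .\tag{20}$$

Since $S^{(n)}$ increases with $n$, one value of $n$ serves for any finite set of values of $z$.

*The case $i=1$.* For fixed $n$, the law of large numbers shows that $S^{(n)}$ converges in probability to the $n$-th iterate of $\psi$ at $0$. The cutoff is inactive here, because $E-V-z_0\ge1/z_1>1/M$. These iterates increase to $z_0$.

Given $\eta>0$, we can thus choose $n$ so that all $k$ children have $S^{(n)}\ge z_0-\eta$ with probability $e^{-o(k)}$. This event is independent of the children's own variables $V,J$. On it

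$$S^{(n+1)}\ge\frac1{1+\eta z_1}\cdot\frac1k\sum_{l=1}^k\xi_l ,$$

where the $\xi_l$ are independent copies of $\xi$. Cramér's theorem [17] and the continuity of $I_1$ give (20).

*From $i$ to $i+1$.* Let $0<y<z_{i+1}$, and choose $z'\in(\Delta-1/y,z_i)$ close to the left endpoint. If $S^{(n)}>z'$ and $(V,J)$ is close enough to $(W,1)$, then $Y^{(n+1)}\ge y$. The condition on $(V,J)$ has a positive probability that does not depend on $k$. So for suitable $n$,

$$\liminf k^{-i}\ln\mathbb P\big(Y^{(n+1)}\ge y\big)\ge-g_i(y)-\epsilon/2 .$$

This also holds trivially for $y=0$.

Now let $z<z_{i+1}$. On the interval $[0,z_{i+1})$, the function $I_{i+1}$ is the convex envelope of $g_i$ and is continuous. Hence there are $y,y'$ in this interval and $u\in[0,1]$ such that

$$uy+(1-u)y'>z,\qquad ug_i(y)+(1-u)g_i(y')\le I_{i+1}(z)+\epsilon/2 .$$

Require $Y^{(n+1)}\ge y$ for $\lfloor uk\rfloor$ of the children and $Y^{(n+1)}\ge y'$ for the others. Independence gives (20) for $i+1$.

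*Conclusion.* Take $z\in(\Delta,z_m)$. If $S^{(n)}>z$ at the root and $V_0>E-z$, then (9) shows that $\lambda_{\max}(H_{B_n})>E$. The second event has positive probability, independently of the first and of $k$. The factor $(k+2)^{2n+1}$ in Lemma 4 is only polynomial in $k$. Letting $z\downarrow\Delta$ and $\epsilon\to0$, we obtain

$$\liminf k^{-m}\ln\bar N_k(E)\ge-I_m(\Delta).$$

### B. Upper bound

We show by induction on $i\le m$ that, for all $z$,

$$\limsup k^{-i}\ln\mathbb P(S\ge z)\le-I_i(z).\tag{21}$$

*The case $i=1$.* Take $z'$ slightly larger than $z_0$, so that $2\eta=z'-\psi(z')>0$. If $\mathbb P(S^{(n)}>z')\le\eta/M$, then $\mathbb EY^{(n+1)}\le z'-\eta$. Hoeffding's inequality then gives

$$\mathbb P\big(S^{(n+1)}>z'\big)\le e^{-2k\eta^2/M^2},$$

which is at most $\eta/M$ for large $k$. Since $S^{(0)}=0$, this bound holds for every $n$, and hence for $S$.

On $\{S\le z'\}$ we have $Y\le J^2/(E-V-z')$. As $Y\le M$ and $z'$ is arbitrarily close to $z_0$, we get $\limsup\mathbb Ee^{\tau Y}\le\mathbb Ee^{\tau\xi}$ for all $\tau\ge0$. Chernoff's bound gives (21).

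*From $i$ to $i+1$.* For $y>0$, the inequality $Y\ge y$ implies $S\ge\Delta-1/y$. So $\limsup k^{-i}\ln\mathbb P(Y\ge y)\le-g_i(y)$. Splitting $[0,M]$ into finitely many short intervals, we deduce

$$\limsup k^{-i}\ln\mathbb Ee^{\tau k^iY}\le\sup_{y\ge0}\big[\tau y-g_i(y)\big].$$

Insert this in

$$\mathbb P(S\ge z)\le e^{-\tau k^{i+1}z}\big(\mathbb Ee^{\tau k^iY}\big)^k$$

and optimize over $\tau\ge0$. This is (21) for $i+1$.

*Conclusion.* Lemma 4 gives $\bar N_k(E)\le(k+1)\,\mathbb P(S\ge\Delta-1/M)$. Hence

$$\limsup k^{-m}\ln\bar N_k(E)\le-I_m(\Delta-1/M).$$

Let $M\to\infty$. Since $z_{m-1}<\Delta<z_m$, the function $I_m$ is continuous, finite and positive at $\Delta$. Theorem 3 follows. ∎

## VI. CONCLUSIONS

For any bounded disorder, a radial fluctuation accounts for the logarithm of the Lifshitz tail on the Bethe lattice up to a constant factor. For distributions with $\omega\sim\epsilon^{-\alpha}$ there are two transitions. The estimate (3) fails from $\alpha=1/3$ on, and the constant $\pi$ is lost at $\alpha=1/2$. At large degree, the doubly exponential tail resolves into a sequence of large deviation regimes with speeds $k,k^2,k^3,\dots$

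Theorem 1 does not determine the bounded factor between $-\ln\bar N$ and $R$, and Theorem 3 excludes the thresholds. It would be interesting to describe the crossover at a threshold, and to obtain estimates that are uniform in both $k$ and $\delta$.

## Appendix A: A trace inequality

We prove (10). Under its hypothesis, the kernel of $(1-Q)P$ is exactly $(\operatorname{Ran}P)^\perp$. The partial isometry $O$ in the polar decomposition of $(1-Q)P$ therefore satisfies $O^*O=P$ and $OO^*\le1-Q$. It is measurable and equivariant.

Some automorphism of the tree exchanges $0$ and $x$, so $\mathbb E|O_{x0}|^2=\mathbb E|O_{0x}|^2$. Summing over $x$ gives

$$\operatorname{tr}P=\operatorname{tr}O^*O=\operatorname{tr}OO^*\le1-\operatorname{tr}Q .$$

## Appendix B: One-dimensional eigenvalue estimates

Index the generations of $p_L$ by $i=L-r$, and set $x_{-1}=x_{L+1}=0$. Then $\mu(L)$ is the minimum, over nonnegative unit vectors, of

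$$\mathcal F(x)=\mathcal K(x)+\sum_{i=0}^L\big(a_ix_i^2+2\sqrt k\,b_ix_ix_{i+1}\big),\qquad\mathcal K(x)=\sqrt k\sum_{i=-1}^L(x_{i+1}-x_i)^2 .$$

The minimum of $\mathcal K$ alone is

$$\mu_0(L)=2\sqrt k\Big(1-\cos\frac\pi{L+2}\Big)=\frac{\sqrt k\,\pi^2}{L^2}+O(L^{-3}).$$

It is attained at $e_i=\sqrt{2/(L+2)}\,\sin\frac{\pi(i+1)}{L+2}$, and the next eigenvalue is at least $2\mu_0(L)$.

### 1. The collective regime

We have $a(s)>\epsilon$ exactly when $s_V(W-\epsilon)>s$, and similarly for $b$. By Fubini's theorem, the integral in (3) is therefore finite if and only if $\sum i^2U_i<\infty$. Also, $\mu\ge\mu_0$ and (19) always give $R\ge c\,k^{\pi k^{1/4}/\sqrt\delta}$ for some $c>0$.

Suppose the series converges. Modify $p_L$ by using $a(k^{i/2})$ and $b(k^{i/2})$ in place of $a_i$ and $b_i$. The cost is then $O(k^L)$, and by monotonicity the corresponding series still converges. Since $e_i\le C(i+1)L^{-3/2}$, the trial vector $e$ gives a gap at most $\mu_0(L)+O(L^{-3})$. So some $L=\pi k^{1/4}/\sqrt\delta+O(1)$ yields an eigenvalue above $E$, and $R\asymp k^{\pi k^{1/4}/\sqrt\delta}$.

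Suppose instead that the series diverges. We claim that $L^3(\mu-\mu_0)\to\infty$. If not, $\mu-\mu_0=O(L^{-3})$ along a subsequence. Write the minimizer as $x=\langle e,x\rangle e+y$. Then

$$\tfrac12\mathcal K(y)\le\mathcal K(x)-\mu_0=O(L^{-3}).$$

Hence $\langle e,x\rangle\to1$, and $|y_i|\le C\sqrt{i+1}\,L^{-3/2}$ by Cauchy–Schwarz. Since $L^{3/2}e_i\to\sqrt2\,\pi(i+1)$, there is an $i_0$ such that $\liminf L^{3/2}x_i\ge i$ for each $i\ge i_0$. Fatou's lemma, applied to $L^3(\mathcal F(x)-\mathcal K(x))=O(1)$, gives $\sum i^2U_i<\infty$, a contradiction.

It follows that $L(\delta)-\pi k^{1/4}/\sqrt\delta\to\infty$. With (19) this completes the proof of (a).

### 2. The critical regime

The hypothesis of (b) gives $i^2a_i\to(\beta_V/\ln k)^2$ and $i^2b_i\to(\beta_J/\ln k)^2$. Hence $i^2U_i\to\sqrt k\,(\nu^2-\frac14)$. We claim that

$$\lim_{L\to\infty}\frac{L^2\mu(L)}{\sqrt k}=\inf_{\phi\in H^1_0(0,1),\ \|\phi\|_2=1}\int_0^1\Big(\phi'^2+\frac{\nu^2-\frac14}{s^2}\phi^2\Big)ds=\zeta_\nu^2 .$$

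The second equality is the classical Bessel eigenvalue problem.

For the upper bound, use $x_i\propto\phi(i/L)$ with $\phi\ge0$ smooth and compactly supported in $(0,1)$. By Hardy's inequality such functions suffice to approach the infimum.

For the lower bound, interpolate linearly the values $\sqrt{L+2}\,x_i$ of the minimizer, placed at the points $(i+1)/(L+2)$. The bound $\mathcal K(x)=O(L^{-2})$ makes these functions bounded in $H_0^1$. Along subsequences they converge weakly and uniformly to some $\phi$ of unit norm. Drop the nonnegative potential terms with $i<\eta L$, use lower semicontinuity, and let $\eta\to0$. This proves the claim.

Thus $L(\delta)\sim\zeta_\nu k^{1/4}/\sqrt\delta$, and (4) follows from (19).

For the converse, suppose that $\sqrt\epsilon\,(\omega_V+\omega_J)$ does not tend to $0$. Then $\limsup L^2U_L>0$. Replacing all $a_i,b_i$ by their smallest values $a_L,b_L$ shows that

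$$\mu(L)\ge(1-b_L)\mu_0(L)+U_L .$$

Hence $\limsup L^2\mu(L)>\sqrt k\,\pi^2$. At $\delta=\mu(L)$ we have $L(\delta)>L$, so $\limsup\sqrt\delta\,L(\delta)>\pi k^{1/4}$. This excludes the limit $\pi k^{1/4}\ln k$.

### 3. The classical regime

Let $U(s)=(\beta/(s\ln k))^{1/\alpha}$. In both cases of (c), $U(i+C)\le U_i\le U(i-C)$ for large $i$. Put

$$F=|U'(L)|,\qquad w=(\sqrt k/F)^{1/3}.$$

Then $w$ is of order $L^{(1+1/\alpha)/3}$, so $1\ll w\ll L$ because $\alpha>1/2$. Uniformly for $r=O(w)$,

$$U_{L-r}=U(L)+F\,(r+o(w)).$$

Use trial vectors $x_{L-r}\propto\phi(r/w)$, with $\phi\ge0$ smooth and compactly supported in $(0,\infty)$, together with $2x_ix_{i+1}\le x_i^2+x_{i+1}^2$. Since $\sqrt k/w^2=Fw$, they give

$$\limsup\frac{\mu(L)-U(L)}{Fw}\le\inf_{\phi(0)=0,\ \|\phi\|_2=1}\int_0^\infty(\phi'^2+s\phi^2)\,ds=\zeta_{\rm Ai}.$$

For the lower bound, write $2x_ix_{i+1}=x_i^2+x_{i+1}^2-(x_{i+1}-x_i)^2$ and use $b_{i-1}\ge b_i$. This gives

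$$\mathcal F(x)\ge\sqrt k\sum_{i=0}^L(1-b_i)(x_{i+1}-x_i)^2+\sum_{i=0}^LU_ix_i^2 .$$

By convexity of $U$ and monotonicity of $U_i$, we have $U_{L-r}\ge U(L)+F(\min(r,L/2)-C)$ for all $r$. The minimizers therefore satisfy

$$\frac{\mu(L)-U(L)}{Fw}\ge w^2\sum_{i=0}^L(1-b_i)(x_{i+1}-x_i)^2+\sum_{r=0}^L\frac{\min(r,L/2)-C}{w}\,x_{L-r}^2 .$$

The left side is bounded above. After rescaling $r$ by $w$, the second sum prevents mass from escaping to infinity. The first sum gives local bounds in $H^1$, since $b_{L-r}\to0$ for $r=O(w)$. Subsequential limits thus have unit norm and vanish at $0$. Lower semicontinuity gives the matching bound $\zeta_{\rm Ai}$.

We have shown that

$$\mu(L)=U(L)+(\zeta_{\rm Ai}+o(1))Fw=U\big(L-(\zeta_{\rm Ai}+o(1))w\big).$$

Define $L_0$ by $U(L_0)=\delta$, that is $L_0\ln k=\beta\delta^{-\alpha}$. At $L_0$ the width is $w=(\sqrt k\,\alpha L_0/\delta)^{1/3}$, so

$$L(\delta)=L_0+(\zeta_{\rm Ai}+o(1))\big(\sqrt k\,\alpha L_0/\delta\big)^{1/3}.$$

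Multiplying by $\ln k$ and using (19) gives (5). ∎
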